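\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\HC}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\out}{\mathit{out}}
\newcommand{\code}{\mathit{code}}
\newcommand{\holds}{\triangleright}

\title{Universal Trees for Horn-Clause Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Many verification tools solve recursion-free Horn clauses by passing
them to an interpolating theorem prover. R\"ummer, Hojjat and Kuncak
showed that one tree interpolation query is enough, but outside the
body-disjoint fragment their query can be exponentially large. We show
that the true cost is governed by the size $N$ of the largest
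derivation. Every recursion-free clause set of size $n$ is solved by a
single tree query with $O(N^{1.894})$ nodes and labels of size
$O(n\log n)$. For reductions that treat constraints as black boxes we
prove converse results. A class of clause sets can be solved by
interpolation queries of polynomial size exactly if $N$ is polynomial.
The number of binary queries required is $\Theta(\log N)$ for every
clause set. Finally, with or without recursion, clauses can be solved
by one query of a prescribed shape exactly if each of their derivations
is a graph minor of a derivation of that shape.
\end{abstract}

\section{Introduction}

Horn clauses give a common format to the proof obligations of programs
with loops, procedures and threads~\cite{hsf}. A typical solver unfolds
the clauses to a recursion-free set, solves that set by Craig
interpolation, and generalises the result. Interpolating provers offer
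binary, sequence and tree interpolation~\cite{survey}, so the unfolded
clauses have to be translated to one of these forms, and the size of
the translation matters.

R\"ummer, Hojjat and Kuncak~\cite{rhk} proved that such a translation
always exists. Their disjunctive interpolants solve body-disjoint
clauses with one tree query of polynomial size (Theorem~1
of~\cite{rhk}). Other recursion-free sets are first made body-disjoint
by exhaustive expansion (Theorem~2 of~\cite{rhk}), which may take
exponential space. Hardness results show that some sets are inherently
expensive, but they do not say which ones.

In this paper we locate the boundary. The expansion reserves room for
all derivations of a clause set, whereas a counterexample consists of
just one. We therefore let all derivations share one tree, and obtain a
query whose size is polynomial in the size $n$ of the clauses and the
size $N$ of their largest derivation (Theorem~\ref{thm:tree}). The
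number $N$ is at most the size of the expansion and can be
exponentially smaller.

We then ask what can be achieved by any \emph{uniform} reduction, that
is, one that does not look inside the constraints. For a single query
the answer is exact: it is given by the minor relation on derivation
trees (Theorem~\ref{thm:minor}). With several queries, one of them must
still be as large as a derivation (Theorem~\ref{thm:lower}), so that
polynomial $N$ is necessary as well as sufficient
(Corollary~\ref{cor:boundary}). If only binary interpolation is
available, the optimal number of queries is $\Theta(\log N)$, and
exactly $\lceil\log_2N\rceil$ for linear clauses
(Theorem~\ref{thm:binary}). The lower bounds need no
complexity-theoretic assumption.

\subsection{Related Work}

Binary \textbf{interpolation}~\cite{craig,mcmillan} has been extended
to sequences~\cite{hjmm}, trees~\cite{nested}, restricted
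DAGs~\cite{dag} and disjunctive problems~\cite{rhk};
see~\cite{survey} for a recent account. These forms are matched with
fragments of Horn clauses in~\cite{rhk2,rhk3}. There, DAG interpolation
corresponds to linear clauses and disjunctive interpolation to
body-disjoint clauses, and neither fragment contains the other.
Theorem~\ref{thm:tree} reduces both to one tree query, and the linear
one to one sequence query, without quantifier elimination. Gurfinkel,
Rollini and Sharygina~\cite{grs} order interpolation properties in a
hierarchy. They ask when a proof-based interpolation system has a
property, while we ask when an arbitrary answer to one problem yields
an answer to another.

Interpolation-based solving of \textbf{recursion-free Horn clauses} is
studied in~\cite{gpr,rhk}. The largest tractable fragment known to us
is that of clause-dependence disjoint (CDD) sets, due to Zhou, Heath
and Harris~\cite{cdd}. It contains the linear and the body-disjoint
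sets, and is solved with one binary query per relation symbol. CDD sets
have $N\le n$, so our results solve them with one tree query, or with
$O(\log n)$ binary queries. They also cover sets in which a clause is
used many times within a derivation. Two devices in our construction
come from~\cite{rhk}: flags that switch off parts of a tree, and
conjoining the interpolants for several copies of a symbol. Non-linear
clauses are solved by repeated calls to a linear solver in~\cite{kgg};
Corollary~\ref{cor:hierarchy} shows that one uniform call cannot
suffice.

\textbf{Universal trees} have been used to give formulae a fixed
shape~\cite{ycw,hwy} and to design labelling schemes. The tree in
Lemma~\ref{lem:capacity}, including its exponent, is that of
Gawrychowski and {\L}opusza\'nski~\cite{gl}, with capacities added. We
also use their lower bound. Our impossibility proofs adapt the local
consistency and unravelling arguments of \textbf{constraint
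satisfaction}~\cite{fv}. An algebraic relative is the classification of
multisorted Boolean structures with binary relations in~\cite{bk}.

\section{Example: Many Derivations in One Tree}
\label{sec:example}

The following clauses describe a divide-and-conquer procedure that
counts $m\ge2$ items and may split its input anywhere:
\begin{align*}
 p_1(x) &\leftarrow x=1\\
 p_{a+b}(x) &\leftarrow p_a(y)\wedge p_b(z)\wedge x=y+z
   \qquad (a,b\ge1,\ a+b\le m)\\
 \mathit{false} &\leftarrow p_m(x)\wedge x>m
\end{align*}
They are neither body-disjoint, nor linear, nor CDD. Their expansion
contains $2\cdot3^{m-2}$ copies of the first clause, although every
derivation has only $2m$ nodes.

Let $m=4$. Up to order, $p_4$ is derived from $p_3$ and $p_1$, or from
$p_2$ twice. Both possibilities fit into the tree
\[
  r\bigl(\;u\bigl(\;v(\,v'(\bullet,\bullet),\,\bullet\,),\;
  w(\bullet,\bullet)\;\bigr)\;\bigr),
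\]
where $\bullet$ is a leaf. Give each node below $r$ two variables $t$
and $x$. The value $t=s>0$ claims that $p_s(x)$ has been derived, and
$t=0$ means that the node is idle. The label of such a node says that
it is idle, or repeats the claim of a child, or applies a clause to the
claims of its children. The label of $r$ says that $u$ claims $p_4(x)$
with $x>4$. The conjunction of the labels is unsatisfiable, and one
tree interpolant puts $t=0\vee x\le t$ at every node below~$r$.

A prover may well return different formulae at different nodes. To
obtain a solution for $p_s$, we set $t=s$ in the interpolants of all
nodes that have room for every derivation of $p_s$, and conjoin the
results. These nodes are $u$ for $p_4$; $u,v$ for $p_3$; $u,v,v',w$ for
$p_2$; and all nodes below $r$ for $p_1$. As we show in
Sect.~\ref{sec:tree}, this works for every tree interpolant.

\section{Formulae, Horn Clauses and Reductions}

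\paragraph{Constraint languages.}
As in~\cite{rhk}, constraints are first-order formulae interpreted over
a fixed class of structures. We assume that they include equations and
are closed under Boolean connectives and substitution. We also assume
two ground terms $0,1$ that differ in every structure; Boolean
variables would serve equally well. \emph{Codes} for the members of a
finite set are distinct $0/1$-tuples of a common, logarithmic length.
The language has the \emph{interpolation property} if for every
unsatisfiable $A\wedge B$ there is a constraint $I$ over the shared
variables with $A\models I$ and $B\models\neg I$.

\paragraph{Horn clauses.}
Clause sets are finite. By moving terms into the constraint, we write
each clause $h$ as
\begin{equation}\label{eq:clause}
 C_h[\bar x_0,\dots,\bar x_k,\bar y]\wedge
 p_1(\bar x_1)\wedge\dots\wedge p_k(\bar x_k)\;\to\;p_0(\bar x_0)
\end{equation}
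with pairwise distinct variables. The head may be the nullary symbol
$\bot$, which is always false. A \emph{solution} in a structure
interprets the relation symbols so that all clauses hold. A set is
\emph{semantically solvable} if it has a solution in every structure,
and \emph{syntactically solvable} if one choice of constraints defines
a solution in all of them. It is \emph{recursion-free} if no symbol
depends on itself, \emph{linear} if $k\le1$ throughout, and
\emph{body-disjoint} if it is recursion-free and no symbol has two
occurrences in bodies. Sizes count occurrences of symbols.

\paragraph{Derivations.}
A \emph{derivation of $p_0$} is a finite tree whose root is labelled
with a clause~\eqref{eq:clause} and whose immediate subtrees are
derivations of $p_1,\dots,p_k$. Constraints play no role here, so
derivations depend only on the \emph{shape} of the clause set, which is
what remains when constraints and arguments are erased. By a
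\emph{derivation of $\HC$} we mean a derivation of $\bot$. We write
$N(\HC)$ for the supremum of their numbers of nodes, and put $N(\HC)=1$
if there are none.

A \emph{ground instance} of a clause gives its variables values that
satisfy the constraint. A \emph{ground derivation} has a ground
instance at each node, with matching arguments along each edge. A
clause set has a solution in a structure if and only if it has no
ground derivation of $\bot$ there.

A tree $T$ is a \emph{minor} of a tree $D$ if it arises from a subtree
of $D$ by contracting edges. Roots and labels are ignored. The nodes of
$D$ that are merged into a node of $T$ form its \emph{branch set}.

\paragraph{Interpolation queries.}
Following~\cite{rhk2}, we view interpolation problems as clause sets.
Let $U$ be a rooted tree with labels $\phi(u)$, and let $\bar z_u$
contain the variables shared between the subtree at $u$ and the rest.
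The \emph{tree query} over $U$ has the clauses
\[
  \phi(u)\wedge\bigwedge_{w\text{ child of }u}K_w(\bar z_w)\;\to\;K_u(\bar z_u),
\]
with head $\bot$ at the root. Its syntactic solutions are the tree
interpolants. Given the interpolation property, they exist if and only
if $\bigwedge_u\phi(u)$ is unsatisfiable~\cite[Lemma~1]{rhk2}. If every
node has at most one child we speak of a \emph{sequence query}, and if
there are two nodes, of a \emph{binary query}. A \emph{disjunctive
query} is a body-disjoint set.

\subsection{Uniform Reductions}

A \emph{scheme} is a clause set in which each $C_h$ is an atom
$C_h(\bar x_0,\dots,\bar x_k,\bar y)$ over its own predicate symbol,
called a \emph{placeholder}. In a scheme we require that $\bar y$ is
non-empty and that all relation symbols except $\bot$ have arguments.
After adding dummy variables, every clause set arises from a scheme by
substituting constraints for placeholders. A structure for a scheme is
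a set with two distinct elements $0,1$ and a relation for each
placeholder.

\begin{definition}[Uniform reduction]\label{def:red}
A \emph{uniform reduction} of a scheme $\HC$ consists of clause sets
$\Q_1,\dots,\Q_r$, the \emph{queries}, each with fresh relation
symbols, and a formula $\out(p)[\bar x]$ for each relation symbol $p$
of $\HC$. The constraints of $\Q_i$ are quantifier-free formulae over
$=$, $0$, $1$, the placeholders, and the symbols of earlier queries.
The formulae $\out(p)$ are of the same kind and may use the symbols of
all queries. In every structure in which $\HC$ has a solution, we
require:
\begin{description}
\item[(R1)] $\Q_i$ has a solution, whichever solutions were chosen for
  $\Q_1,\dots,\Q_{i-1}$;
\item[(R2)] $\out$ is a solution of $\HC$, whichever solutions were
  chosen for $\Q_1,\dots,\Q_r$.
\end{description}
\end{definition}

To run a reduction, one substitutes the actual constraints for the
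placeholders, and the answers of the prover for the query symbols. The
expansion method of~\cite{rhk} and the CDD algorithm of~\cite{cdd} are
of this form. Procedures that analyse the constraints, or that branch
on satisfiability checks, are not.

\section{Tree Interpolants and Horn Clauses with Small Derivations}
\label{sec:tree}

The example relied on knowing which nodes have room for which
derivations. We record this information as a number at each node.

\begin{definition}[Capacity tree]\label{def:capacity}
A \emph{capacity tree} is a rooted tree with at most two children per
node, and a positive integer $c(u)$ for each node $u$, such that the
following holds. Whenever $k\in\{1,2\}$ and $s_1,\dots,s_k$ are
positive integers with $1+s_1+\dots+s_k\le c(u)$, some node in the
subtree at $u$ (possibly $u$ itself) has distinct children
$w_1,\dots,w_k$ with $c(w_i)\ge s_i$ for all $i$.
\end{definition}

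\begin{lemma}[after~\cite{gl}]\label{lem:capacity}
For every $m\ge1$, a capacity tree with root capacity $m$ and fewer
than $2m^{1.894}$ nodes can be built in time polynomial in $m$.
\end{lemma}

The proof is in Appendix~\ref{app:capacity}.

\begin{theorem}[Solving clauses with one tree query]\label{thm:tree}
Let $\HC$ be a recursion-free clause set of size $n$, and let
$N=N(\HC)$. In time polynomial in $n$ and $N$ one can construct a
uniform reduction of $\HC$ to one tree query, with $O(N^{1.894})$ nodes
and labels $\phi(u)$ of size $O(n\log n)$. If $\HC$ is linear, the
query can be taken to be a sequence query with $N$ nodes. If the
constraint language has the interpolation property, the following are
equivalent:
\begin{enumerate}
\item $\HC$ is semantically solvable;
\item $\HC$ is syntactically solvable;
\item $\bigwedge_u\phi(u)$ is unsatisfiable.
\end{enumerate}
In that case every tree interpolant yields a syntactic solution, in
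which each symbol with a derivation is a conjunction of at most one
instance of each interpolant, and every other symbol is false.
\end{theorem}

\begin{proof}
\emph{Preparation.}
Interpret the symbols without derivations as false, and delete the
clauses that have them in the body. If a clause has $k>2$ body atoms,
arrange them as the leaves of a balanced binary tree. For each inner
node except the root, introduce a helper symbol whose arguments are all
arguments below it, with a clause deriving it from its two children.
The original constraint and head stay at the root. Solutions extend to
the new set and restrict to the old one. The new set has size
$O(n\log n)$, has $O(n)$ clauses, and has $k\le2$.

Let $s(p)$ be the largest size of a derivation of $p$ in the new set,
with $s(\bot)=1$ if $\bot$ has none. These numbers can be computed
bottom-up. We have $s(\bot)<2N$, and every clause satisfies
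\begin{equation}\label{eq:sizes}
  1+s(p_1)+\dots+s(p_k)\le s(p_0).
\end{equation}
Let $U$ be a capacity tree whose root $u_0$ has capacity $s(\bot)$. For
linear clauses take instead a path with capacities $1,\dots,N$ from
leaf to root. It satisfies Definition~\ref{def:capacity} for $k=1$,
which is all that is needed then.

\emph{The query.}
Choose codes for the relation symbols, including $\bot$ and a new
nullary symbol $\top$ that is always true. Give each node $u$ a fresh
tuple $\bar z_u$, long enough for a code followed by the arguments of
any atom. Write $\bar z\holds p(\bar x)$ for the equations saying that
$\bar z$ begins with $\code(p),\bar x$. Define
\begin{align*}
 \psi(u)\;=\;{}&\bar z_u\holds\top\;\;\vee\;\;
   \bigvee_{w\text{ child of }u}\bar z_u=\bar z_w\\
 &\vee\bigvee_{h,\;w_1,\dots,w_k}
   \Bigl(C_h\wedge\bar z_u\holds p_0(\bar x_0)\wedge
   \bigwedge_{i=1}^k\bar z_{w_i}\holds p_i(\bar x_i)\Bigr).
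\end{align*}
Here $h$ ranges over the clauses~\eqref{eq:clause}, with fresh
variables at each node, and $w_1,\dots,w_k$ over sequences of distinct
children of $u$. Put $\phi(u)=\psi(u)$ for $u\ne u_0$, and
$\phi(u_0)=\psi(u_0)\wedge\bar z_{u_0}\holds\bot$. Each clause occurs
at most twice in a label, which gives the size bound. The subtree at
$u$ shares only $\bar z_u$ with the rest of the tree.

\emph{(R1).}
Given a solution of $\HC$, let $K_u(\bar z)$ hold if
$\bar z\holds\alpha$ for an atom $\alpha$ that is true in the solution.
Each disjunct of $\psi(u)$ passes this property from the children to
$u$. At the root the property contradicts $\bar z_{u_0}\holds\bot$. So
the query is solved.

\emph{(R2).}
Take any solution $K$ of the query. We do not assume here that $\HC$
has a solution. Put $K_{u_0}(\bar z)=\neg(\bar z\holds\bot)$, so that
$\psi(u)\wedge\bigwedge_wK_w(\bar z_w)\to K_u(\bar z_u)$ holds at every
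node. Write $K_u\langle\alpha\rangle$ for $K_u$ applied to the code and
arguments of $\alpha$, padded with zeros. The three kinds of disjuncts
of $\psi(u)$ give:
\begin{itemize}
\item[(a)] $K_u\langle\top\rangle$ for all $u$, by induction from the
  leaves;
\item[(b)] $K_w\langle\alpha\rangle\to K_u\langle\alpha\rangle$ for
  each child $w$ of $u$;
\item[(c)] $C_h\wedge\bigwedge_iK_{w_i}\langle p_i(\bar x_i)\rangle\to
  K_u\langle p_0(\bar x_0)\rangle$ for distinct children
  $w_1,\dots,w_k$ of $u$.
\end{itemize}
In (b) and (c), unused children are assigned $\top$, which is allowed
by (a). Now define
\[
  \out(p)[\bar x]\;=\;\bigwedge_{u:\;c(u)\ge s(p)}K_u\langle p(\bar x)\rangle .
\]
The formula $\out(\bot)$ is false, since it has the conjunct
$K_{u_0}\langle\bot\rangle$.

Suppose that $C_h$ and all $\out(p_i)[\bar x_i]$, $i\ge1$, hold, and
let $c(u)\ge s(p_0)$. By~\eqref{eq:sizes} and
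Definition~\ref{def:capacity}, a node $w$ in the subtree at $u$ has
distinct children $w_i$ with $c(w_i)\ge s(p_i)$; for $k=0$ take $w=u$.
Each $K_{w_i}\langle p_i(\bar x_i)\rangle$ is a conjunct of
$\out(p_i)$. Thus (c) gives $K_w\langle p_0(\bar x_0)\rangle$, and (b)
carries this up to $u$. Hence $\out(p_0)[\bar x_0]$ holds, and $\out$
is a solution.

\emph{The equivalence.}
$2\Rightarrow1$ is clear. For $1\Rightarrow3$, a model of
$\bigwedge_u\phi(u)$ would be a ground derivation of $\bot$ from the
query, contradicting (R1). For $3\Rightarrow2$, insert a tree
interpolant into $\out$. \qed
\end{proof}

\section{Reducibility between Interpolation Problems}
\label{sec:minor}

Theorem~\ref{thm:tree} places each derivation inside the query tree.
The next theorem says that nothing else can work, and that any
placement as a minor does work. Neither side has to be recursion-free.

\begin{theorem}[Minor criterion]\label{thm:minor}
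Let $\HC$ be a scheme and $\G$ a shape. Then $\HC$ has a uniform
reduction to a single query of shape $\G$ if and only if every
derivation of $\HC$ with at least two nodes is a minor of some
derivation of $\G$.
\end{theorem}

We first set up a structure that is used in all lower bounds. Fix a
uniform reduction of $\HC$, and a derivation $T$ of $\HC$ with node set
$V$, where $|V|\ge2$. For each $v\in V$ take tuples $\bar a_v$ and
$\bar b_v$ of new, distinct elements, to serve as values of $\bar x_0$
and $\bar y$ in the clause at $v$. If $v$ has the children
$v_1,\dots,v_k$, the \emph{tuple of $v$} is
$(\bar a_v,\bar a_{v_1},\dots,\bar a_{v_k},\bar b_v)$.

The structure $\M$ consists of $\Z$ and the new elements. The
placeholder $C_h$ holds exactly for the tuples of the nodes labelled
$h$. For $X\subseteq V$, let $\M[X]$ be the substructure on $\Z$ and
the elements of the tuples of the nodes in $X$; we abbreviate
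$\M[\{v\}]$ to $\M[v]$. Because of $\bar b_v$, the tuple of $v$ lies in
$\M[X]$ only if $v\in X$.

\begin{lemma}\label{lem:canonical}
\begin{enumerate}
\item The only ground derivation of $\bot$ from $\HC$ in $\M$ is $T$,
  with the tuple of $v$ at each node $v$. Hence $\HC$ has a solution in
  $\M[X]$ whenever $X\ne V$.
\item There are no relations on $\M$ whose restrictions to every
  $\M[v]$ solve all queries.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Only the root of $T$ provides a tuple for a clause with head $\bot$.
If a node of a ground derivation uses the tuple of $v$, then its $i$th
child has the head arguments $\bar a_{v_i}$. These are non-empty, and
are head arguments only in the tuple of $v_i$.

2. Otherwise, by part~1 and (R2), $\out$ is a solution in each $\M[v]$.
Being quantifier-free, it has the same values there as in $\M$. By
induction from the leaves, $\out(p)[\bar a_v]$ holds for every non-root
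node $v$, where $p$ is the head symbol at $v$. Then the clause at the
root is violated. \qed
\end{proof}

Let $\Q$ be one of the queries, and suppose that relations on $\M$ have
been fixed for the earlier ones. For a family $\X$ of subsets of $V$,
call a ground instance \emph{$\X$-local} if all its values lie in one
$\M[X]$ with $X\in\X$. The \emph{$\X$-closure} of $\Q$ consists of the
least relations closed under the $\X$-local instances of the clauses
with head other than $\bot$. By construction:
\begin{itemize}
\item[$(*)$] Either the $\X$-closure solves $\Q$ in every $\M[X]$ with
  $X\in\X$, or $\Q$ has a ground derivation of $\bot$ all of whose
  nodes are $\X$-local.
\end{itemize}

\begin{proof}[of Theorem~\ref{thm:minor}]
``$\Leftarrow$'' is proved in Appendix~\ref{app:minor}.

``$\Rightarrow$'' Let $\Q$ be the query, and let $T$ and $\M$ be as
above. Apply $(*)$ to the family of singletons.
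Lemma~\ref{lem:canonical} excludes the first alternative. So $\Q$ has a
ground derivation $D$ of $\bot$, with a map $\lambda$ from its nodes to
$V$, such that the values at $u$ lie in $\M[\lambda(u)]$. We show that
$T$ is a minor of $D$.

We unravel $\M$ along $D$. Take a separate copy of $\M[\lambda(u)]$ for
each node $u$. For adjacent $u,u'$, identify the two copies of every
element common to $\M[\lambda(u)]$ and $\M[\lambda(u')]$. Call the
result $\mathfrak N$. The projection $\mathfrak N\to\M$ is a
homomorphism and is injective on each copy, so each copy is an induced
substructure of $\mathfrak N$. Therefore $D$ lifts to a ground
derivation in $\mathfrak N$, and $\Q$ has no solution there. By (R1),
neither has $\HC$.

Thus $\HC$ has a ground derivation of $\bot$ in $\mathfrak N$, and by
Lemma~\ref{lem:canonical} it projects to $T$. For $v\in V$, let $u_v$
be a node of $D$ whose copy supplies the tuple used at $v$. Then
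$\lambda(u_v)=v$. If $v'$ is the parent of $v$, the copies of
$\bar a_v$ at $u_v$ and $u_{v'}$ have been identified. Among the
structures $\M[w]$, only $\M[v]$ and $\M[v']$ contain elements of
$\bar a_v$. So $\lambda$ takes only the values $v,v'$ on the path from
$u_v$ to $u_{v'}$.

Contract all edges of $D$ whose ends have the same value of $\lambda$,
obtaining a tree $D'$. In $D'$, the values on the path from $u_v$ to
$u_{v'}$ alternate between $v$ and $v'$. Hence the paths for different
edges of $T$ at $v$ leave $u_v$ through different edges of $D'$. These
paths define a locally injective homomorphism from a subdivision of $T$
to $D'$. Such a map takes paths to walks without backtracking, and is
therefore injective, because $D'$ is a tree. So $T$ is a minor of $D'$,
and thus of $D$. \qed
\end{proof}

Since minors of paths are paths, we obtain in particular:

\begin{corollary}\label{cor:hierarchy}
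A scheme reduces uniformly to one sequence query with $m$ nodes if and
only if all its derivations are paths with at most $m$ nodes. A scheme
with a derivation that is not a path has no uniform reduction to one
linear query, even a recursive one.
\end{corollary}

\subsection{The Complexity of Uniform Reductions}

We now allow several queries, each built from the answers to the
earlier ones.

\begin{theorem}\label{thm:lower}
Let $\HC$ be a recursion-free scheme with $N=N(\HC)\ge2$, and let
$\Q_1,\dots,\Q_r$ be the queries of a uniform reduction of $\HC$. Then:
\begin{enumerate}
\item $N(\Q_1)\cdots N(\Q_r)\ge N$;
\item some $\Q_i$ has a derivation with at least $N$ variables, counted
  separately at each node.
\end{enumerate}
\end{theorem}

\begin{proof}
Build $\M$ from a derivation with $N$ nodes.

1. Put $k_i=N(\Q_{i+1})\cdots N(\Q_r)$, so that $k_r=1$, and suppose
$k_0<N$. Let $\X_i$ be the family of sets with at most $k_i$ nodes.
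Interpret $\Q_1,\Q_2,\dots$ in turn, each $\Q_i$ by its
$\X_i$-closure. We claim that $\Q_1,\dots,\Q_i$ are then solved in
$\M[X]$ for all $X\in\X_i$.

Assume the claim for $i-1$. Since $\X_i\subseteq\X_{i-1}$, only $\Q_i$
can fail. In that case $(*)$ gives a ground derivation of $\bot$ with
at most $N(\Q_i)$ nodes, all $\X_i$-local. It lies in some $\M[X]$ with
$|X|\le N(\Q_i)\,k_i=k_{i-1}<N$. In this substructure $\HC$ has a
solution and the earlier queries are solved, so (R1) is violated. This
proves the claim. For $i=r$ it contradicts Lemma~\ref{lem:canonical}.

2. Suppose not, and interpret each query in turn by its
$\{V\}$-closure. If $\Q_i$ is the first query that is not solved in
$\M$, it has a ground derivation of $\bot$ with fewer than $N$ values.
This derivation lies in some $\M[X]$ with $|X|<N$. Solutions restrict
to substructures, so (R1) is again violated. Hence all queries are
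solved in $\M$, and so in each $\M[v]$, contradicting
Lemma~\ref{lem:canonical}. \qed
\end{proof}

This identifies the clause sets for which the blowup of~\cite{rhk} can
be avoided.

\begin{corollary}\label{cor:boundary}
For any class of recursion-free schemes, the following are equivalent:
\begin{enumerate}
\item $N(\HC)$ is bounded by a polynomial in the size of $\HC$;
\item the schemes reduce uniformly to one tree query of polynomial
  size;
\item the schemes reduce uniformly to disjunctive queries, arbitrary in
  number, each of polynomial size.
\end{enumerate}
\end{corollary}

\begin{proof}
$1\Rightarrow2$ is Theorem~\ref{thm:tree}, and $2\Rightarrow3$ holds
because tree queries are body-disjoint. $3\Rightarrow1$ follows from
Theorem~\ref{thm:lower}(2), since a derivation of a body-disjoint set
uses each clause at most once. \qed
\end{proof}

\begin{theorem}[Number of binary queries]\label{thm:binary}
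Let $\HC$ be a recursion-free scheme of size $n$, and let $N=N(\HC)$.
Every uniform reduction of $\HC$ to binary queries has at least
$\lceil\log_2N\rceil$ queries. There is one with $O(\log N)$ queries,
and with exactly $\lceil\log_2N\rceil$ if $\HC$ is linear. Its queries
have size polynomial in $n$ and $N$, where earlier answers count as
atoms.
\end{theorem}

The lower bound is Theorem~\ref{thm:lower}(1) with $N(\Q_i)=2$. The
upper bound is proved in Appendix~\ref{app:binary}.

Finally, we consider how many nodes a single query needs. Let $\mu(N)$
be the least number of nodes of a tree that has all trees with at most
$N$ nodes as minors.

\begin{corollary}\label{cor:nodes}
Every scheme with $N(\HC)\le N$ reduces uniformly to a tree query with
$\mu(N)$ nodes. For some such scheme, every reduction to one
disjunctive query needs at least $\mu(N)$ relation symbols, counting
$\bot$. Moreover, $\mu(N)=\Omega(N^{1.728})$ and $\mu(N)=O(N^{1.894})$.
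\end{corollary}

The bounds on $\mu$ come from~\cite{gl}; details are in
Appendix~\ref{app:nodes}. In the worst case, then, disjunction does not
lower the number of interpolants.

\begin{remark}
The lower bounds do not depend on unusual structures or answers. All
structures in their proofs are countably infinite. All relations used
are invariant under the permutations that fix a certain finite set
pointwise, and so are Boolean combinations of equations between
variables and elements of that set. After renaming the elements to
integers, they are quantifier-free Presburger formulae. The bounds
therefore persist if (R1) and (R2) are demanded only for Presburger
constraints and Presburger answers.
\end{remark}

\subsection*{Conclusions}

The cost of solving Horn clauses by interpolation is determined by
their derivation trees. Polynomial derivations allow one tree query of
polynomial size, and for uniform reductions they are also necessary.
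Graph minors decide which query shapes suffice, and the logarithm of
the derivation size gives the number of binary queries.

Two constants remain undetermined. By Corollary~\ref{cor:nodes},
finding the best exponent in Theorem~\ref{thm:tree} is the same problem
as finding that of minor-universal trees, and we have not narrowed the
known range from $1.728$ to $1.894$. For non-linear clauses,
Theorem~\ref{thm:binary} is tight only up to a constant factor. Our
lower bounds say nothing about procedures that exploit the content of
constraints. We have not implemented the construction, and on sets that
are already body-disjoint the direct encoding of~\cite{rhk} remains the
smaller one.

\begin{thebibliography}{99}

\bibitem{dag}
Albarghouthi, A., Gurfinkel, A., Chechik, M.: Craig interpretation.
In: SAS (2012)

\bibitem{bk}
Barto, L., Kapytka, M.: Multisorted Boolean clones determined by binary
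relations up to minion homomorphisms. arXiv:2407.16513 (2024)

\bibitem{craig}
Craig, W.: Linear reasoning. A new form of the Herbrand-Gentzen
theorem. J. Symb. Log. 22(3), 250--268 (1957)

\bibitem{fv}
Feder, T., Vardi, M.Y.: The computational structure of monotone monadic
SNP and constraint satisfaction: a study through Datalog and group
theory. SIAM J. Comput. 28(1), 57--104 (1998)

\bibitem{gl}
Gawrychowski, P., {\L}opusza\'nski, J.: Better labeling schemes for
nearest common ancestors through minor-universal trees.
arXiv:1707.06011 (2017)

\bibitem{hsf}
Grebenshchikov, S., Lopes, N.P., Popeea, C., Rybalchenko, A.:
Synthesizing software verifiers from proof rules. In: PLDI (2012)

\bibitem{gpr}
Gupta, A., Popeea, C., Rybalchenko, A.: Solving recursion-free Horn
clauses over LI+UIF. In: APLAS (2011)

\bibitem{grs}
Gurfinkel, A., Rollini, S.F., Sharygina, N.: Interpolation properties
and SAT-based model checking. arXiv:1212.4650 (2012)

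\bibitem{nested}
Heizmann, M., Hoenicke, J., Podelski, A.: Nested interpolants.
In: POPL (2010)

\bibitem{hjmm}
Henzinger, T.A., Jhala, R., Majumdar, R., McMillan, K.L.: Abstractions
from proofs. In: POPL (2004)

\bibitem{hwy}
Hrube\v{s}, P., Wigderson, A., Yehudayoff, A.: Relationless
completeness and separations. In: CCC (2010)

\bibitem{kgg}
Kafle, B., Gallagher, J.P., Ganty, P.: Solving non-linear Horn clauses
using a linear Horn clause solver. arXiv:1607.04459 (2016)

\bibitem{mcmillan}
McMillan, K.L.: Interpolation and SAT-based model checking.
In: CAV (2003)

\bibitem{survey}
R\"ummer, P.: Craig interpolation in program verification.
arXiv:2602.08532 (2026)

\bibitem{rhk}
R\"ummer, P., Hojjat, H., Kuncak, V.: Disjunctive interpolants for
Horn-clause verification (extended technical report).
arXiv:1301.4973 (2013)

\bibitem{rhk2}
R\"ummer, P., Hojjat, H., Kuncak, V.: The relationship between Craig
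interpolation and recursion-free Horn clauses. arXiv:1302.4187 (2013)

\bibitem{rhk3}
R\"ummer, P., Hojjat, H., Kuncak, V.: On recursion-free Horn clauses
and Craig interpolation. Formal Methods in System Design 47(1) (2015)

\bibitem{ycw}
Young, F.Y., Chu, C.C.N., Wong, D.F.: Generation of universal
series-parallel Boolean functions. J. ACM 46(3), 416--435 (1999)

\bibitem{cdd}
Zhou, Q., Heath, D., Harris, W.: Solving constrained Horn clauses using
dependence-disjoint expansions. In: HCVS (2018), arXiv:1705.03167

\end{thebibliography}

\appendix

\section{Small Capacity Trees: Proof of Lemma~\ref{lem:capacity}}
\label{app:capacity}

For $L\ge0$ define a sequence $g_L$ of length $L$ as follows. The
sequence $g_0$ is empty, and $g_L$ consists of
$g_{\lfloor(L-1)/2\rfloor}$, then the entry $L$, then
$g_{\lceil(L-1)/2\rceil}$. Any $s\ge1$ consecutive entries include one
that is at least $s$, because they either include the middle entry or
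lie within one half. Depth $d\ge0$ of the recursion contributes at most
$2^d$ entries, each at most $L/2^d$.

Let $U_1$ be a single node of capacity $1$. For $m\ge2$, put
$a=\lfloor0.7m\rfloor$ and $L=m-a-1$, so that $0\le L\le0.3m$. The tree
$U_m$ has a path $v_0,\dots,v_L$ with root $v_L$ and $c(v_i)=a+1+i$.
The subtrees of $v_0$ are $U_a$ and $U_{\lfloor m/2\rfloor}$. For
$i\ge1$, the node $v_i$ has the child $v_{i-1}$ and the subtree
$U_{g_L(i)}$.

By induction, Definition~\ref{def:capacity} need only be checked at
$v_i$. This node has a child of capacity $a+i$, which settles $k=1$.
For $k=2$, let $s_1\ge s_2$ and $s_1+s_2\le a+i$. If $s_1\le a$, then
$v_0$ will do, since $s_2\le\lfloor m/2\rfloor$. Otherwise $s_1=a+j$
with $j\ge1$ and $j+s_2\le i$. Some $l\in\{j,\dots,j+s_2-1\}$ has
$g_L(l)\ge s_2$. The children of $v_l$ then have capacities
$a+l\ge s_1$ and $g_L(l)\ge s_2$.

Put $\gamma=1.894$. By induction, the number of leaves of $U_m$ is at
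most
\[
 m^\gamma\Bigl(0.7^\gamma+2^{-\gamma}+\frac{0.3^\gamma}{1-2^{1-\gamma}}\Bigr)
 \;\le\;m^\gamma\,(0.5089+0.2691+0.2214)\;\le\;m^\gamma .
\]
Every inner node has two children, so there are fewer than $2m^\gamma$
nodes. \qed

\section{From Minors to Reductions: Proof of Theorem~\ref{thm:minor}}
\label{app:minor}

We prove ``$\Leftarrow$''. A minor may lie in a derivation of $\G$ in
any orientation. The query therefore lets information travel along an
edge in either direction, using negation for the downward one.

\paragraph{The query.}
Let $\ell\ge1$ bound the number of body atoms in the clauses of $\HC$.
A \emph{list} is a sequence of at most $\ell$ atoms over the relation
symbols of $\HC$ other than $\bot$. For a list $\Lambda$ and a sign
$\varepsilon\in\{+,-\}$, the tuple $\langle\varepsilon,\Lambda\rangle$
consists of a code for $\varepsilon$ and the symbols of $\Lambda$, then
the arguments of $\Lambda$, then zeros up to a fixed length. Each
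symbol $q$ of $\G$ becomes a query symbol $K_q$ of that arity.

The \emph{ends} of a clause $g$ of $\G$ are its body atoms and, unless
it is $\bot$, its head. A \emph{move} at $g$ declares at most one end
the \emph{exit} and all others \emph{entries}, and attaches a list to
each end. There are two kinds.
\begin{description}
\item[Pass.] There is an exit, and its list is a rearrangement of the
  concatenated entry lists. The variables in the exit list are
  distinct. The \emph{guard} is true.
\item[Fire.] The concatenated entry lists are a rearrangement of the
  body atoms of a clause $h$ of $\HC$. The exit list is the head of
  $h$; if that head is $\bot$, there is no exit. The guard is $C_h$.
\end{description}
Up to renaming of variables there are finitely many moves. A body atom
has sign $+$ as an entry and $-$ as an exit. The head has sign $+$ as
an exit and $-$ as an entry. The constraint of $g$ is the disjunction,
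over all moves, of the guard together with the equations
$\bar z_e=\langle\varepsilon_e,\Lambda_e\rangle$. Here $e$ runs through
the ends, and $\bar z_e$ is the argument tuple of $e$.

A \emph{port} is a pair $(q,\varepsilon)$. In a move, the port of an
end consists of its symbol and its sign. Put
\[
 F_{(q,+)}(\Lambda)=K_q\langle+,\Lambda\rangle,\qquad
 F_{(q,-)}(\Lambda)=\neg K_q\langle-,\Lambda\rangle .
\]
By contraposition, the query clause for $g$ is equivalent to the
conjunction, over all moves, of the implications
\begin{equation}\label{eq:move}
 \mathit{guard}\;\wedge\bigwedge_{e\text{ entry}}F_{\mathit{port}(e)}(\Lambda_e)
 \;\to\;F_{\mathit{port}(\mathit{exit})}(\Lambda_{\mathit{exit}}),
\end{equation}
where the conclusion is false if there is no exit.

\paragraph{Condition (R1).}
Given a solution of $\HC$, choose the $K_q$ so that $F_d(\Lambda)$
holds, for every port $d$, exactly if all atoms of $\Lambda$ are true.
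Then all implications~\eqref{eq:move} hold.

\paragraph{The output.}
Deleting an edge with symbol $q$ from a derivation of $\G$ leaves two
\emph{branches}, each of which we root at its endpoint of the edge. The
lower branch has port $(q,+)$ and the upper one has port $(q,-)$. If a
derivation is re-rooted at any node, its proper rooted subtrees are
branches. The same is true of the proper rooted subtrees of a branch.
At the root of a branch, take the deleted edge as the exit. The port of
the exit is then that of the branch, and the ports of the entries are
those of its immediate subtrees.

Say that a rooted tree $t$ with immediate subtrees $t_1,\dots,t_k$
\emph{fits} into a rooted tree $W$ if $W$ has pairwise disjoint proper
rooted subtrees $W_1,\dots,W_k$ such that $t_i$ fits into $W_i$. If $t$
is a minor of $D$, re-root $D$ at a node in the branch set of the root
of $t$. Then $t$ fits into $D$, as is witnessed by the subtrees at the
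topmost nodes of the branch sets.

Let $P(t)$ be the set of ports of the branches into which $t$ fits, and
define
\[
 \out(p)[\bar x]\;=\;\bigvee_{t\text{ derivation of }p}\;\;
 \bigwedge_{d\in P(t)}F_d\bigl(p(\bar x)\bigr).
\]
There are finitely many sets of ports, so this is a finite formula.

\paragraph{Condition (R2).}
Take a solution of the query and a clause $h$ as in~\eqref{eq:clause}.
If $k=0$ and $p_0=\bot$, the clause holds because $\HC$ has a solution.
Otherwise, suppose that $C_h$ holds and that each $\out(p_i)[\bar x_i]$,
$i\ge1$, holds through the disjunct for a derivation $t_i$. Let $t$ be
the derivation with root $h$ and subtrees $t_1,\dots,t_k$. If
$p_0\ne\bot$, let $W$ be any branch into which $t$ fits. If $p_0=\bot$,
let $W$ be a re-rooted derivation of $\G$ into which $t$ fits, which
exists by hypothesis. In both cases let $W_1,\dots,W_k$ witness the
fit.

Consider the proper rooted subtrees $W'$ of $W$ that are not strictly
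contained in any $W_i$. Let $\Lambda(W')$ list the atoms
$p_i(\bar x_i)$ with $W_i\subseteq W'$. We claim that
$F_{\mathit{port}(W')}(\Lambda(W'))$ holds. For $W'=W_i$ this is so
because $\mathit{port}(W_i)\in P(t_i)$. For any other $W'$ it follows
by induction, using~\eqref{eq:move} for a pass move at the root of
$W'$.

Now apply~\eqref{eq:move} to the move that fires $h$ at the root of
$W$. If $p_0=\bot$, this is a contradiction, as required. Otherwise it
gives $F_{\mathit{port}(W)}(p_0(\bar x_0))$. As $W$ was arbitrary, the
disjunct for $t$ in $\out(p_0)[\bar x_0]$ holds. \qed

\section{Parallel Bisection: Proof of Theorem~\ref{thm:binary}}
\label{app:binary}

We solve the tree query of Theorem~\ref{thm:tree} by binary queries.
Work in a structure in which $\HC$ has a solution, so that
$\bigwedge_u\phi(u)$ is unsatisfiable. We cut edges of $U$ in rounds.
When the edge above $u$ is cut, it receives a formula $I_u[\bar z_u]$.
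For a component $W$ of the remaining forest, let $\Phi_W$ be the
conjunction of
\begin{itemize}
\item the labels $\phi(u)$ for $u\in W$;
\item the formulae $I_w$ for the nodes $w\notin W$ whose parent is in
  $W$;
\item $\neg I_t$, where $t$ is the top node of $W$, unless $t$ is the
  root of $U$.
\end{itemize}
We maintain that every $\Phi_W$ is unsatisfiable. Once all components
are single nodes, this says that the $I_u$ solve the tree query.

In one round, choose an edge in every component $W$ that has one, and
let $u_W$ be its lower endpoint. The edge splits $\Phi_W$ into a lower
part $A_W$ and an upper part $B_W$, which share only $\bar z_{u_W}$.
Choose codes for these components and pose the single binary query
\begin{align*}
 \bigvee_W\bigl(\bar c=\code(W)\wedge\bar z=\bar z_{u_W}\wedge A_W\bigr)
   &\;\to\;K(\bar c,\bar z),\\
 K(\bar c,\bar z)\wedge
 \bigvee_W\bigl(\bar c=\code(W)\wedge\bar z=\bar z_{u_W}\wedge B_W\bigr)
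   &\;\to\;\bot .
\end{align*}
It has a solution because each $A_W\wedge B_W$ is unsatisfiable. For
any solution, put $I_{u_W}=K(\code(W),\bar z_{u_W})$. Then
$A_W\wedge\neg I_{u_W}$ and $I_{u_W}\wedge B_W$ are unsatisfiable, so
the invariant is preserved. The query has size polynomial in $n$ and
$N$.

A component with $m\ge2$ nodes has maximum degree at most three. The
largest subtree next to a centroid therefore has between $(m-1)/3$ and
$m/2$ nodes. Cutting it off leaves two parts with at most $2(m-1)/3$
edges each. Hence $O(\log|U|)=O(\log N)$ rounds suffice. For linear
clauses $U$ is a path with $N$ nodes, and halving takes
$\lceil\log_2N\rceil$ rounds. \qed

\section{The Number of Nodes: Proof of Corollary~\ref{cor:nodes}}
\label{app:nodes}

The first claim follows from Theorem~\ref{thm:minor}. For the second,
take a recursion-free scheme whose derivations are all trees with at
most $N$ nodes; for instance, give each such tree its own clauses and
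relation symbols. In a body-disjoint query, the symbols on which $\bot$
depends form, together with $\bot$, a tree that contains every
derivation of the query as a subtree. By Theorem~\ref{thm:minor} this
tree has at least $\mu(N)$ nodes. Applying Theorem~\ref{thm:tree} to
the same scheme gives $\mu(N)=O(N^{1.894})$.

For the lower bound we use the following result
of~\cite[Sect.~4.1]{gl}. If a rooted binary tree contains a subdivision
of every rooted binary tree with $m$ leaves, preserving the ancestor
relation, then it has $\Omega(m^{1.728})$ leaves.

Let $U$ have all trees with at most $4m$ nodes as minors. Split its
nodes of degree above three to obtain a tree $U'$ of maximum degree
three, with the same leaves and with $U$ as a minor. Root $U'$ at a
leaf. Given a rooted binary tree $t$ with $m$ leaves, in which every
inner node has two children, join two copies of $t$ under a new root.
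The result has $4m-1$ nodes and maximum degree three. It is a minor of
$U'$, so $U'$ contains a subdivision of it. The topmost node of this
subdivision lies outside one of the two subdivided copies of $t$, and
that copy is embedded with its ancestor relation intact. Hence $U'$,
and with it $U$, has $\Omega(m^{1.728})$ leaves. \qed

\end{document}
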